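# Grigor'yan's integral as a sharp speed limit: escape rates for Dirichlet forms and a volume test for the p-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the escape rate of the process of a general regular Dirichlet form by volume growth, in the whole range where $\int^\infty r\,dr/\log V(r)$ diverges. The bound has the optimal universal constant and no $\log\log$ correction, so it also improves the Hsu–Qin theorem for Brownian motion. The same argument extends Grigor'yan's test to the $p$-Laplacian and other quasilinear operators, in sharp form.

## 1. Introduction

### 1.1. Previous results

Let $V(r)$ be the volume of a ball of radius $r$ in a complete manifold. Grigor'yan [G1] proved that Brownian motion does not explode if
$$\int^\infty \frac{r\,dr}{\log(e+V(r))}=\infty. \tag{1}$$
Sturm [St] extended this to strongly local Dirichlet forms, and Folz [Fo] to graphs. For general jump processes it was stated as an open problem in [HKS]. Ding, Huang, Liu and Zhou [DHLZ] recently solved that problem, even with capacity in place of volume. To my knowledge, the following two problems remained open.

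**The escape rate.** How fast can the process move under (1)? Following [G2], Hsu and Qin [HQ] proved that Brownian motion eventually stays within distance $C\Psi^{-1}(Ct)$ of its starting point, where
$$\Psi(R)=\int_6^R\frac{r\,dr}{\log V(r)+\log\log r}.$$
Ouyang [O] extended this to diffusions. Huang and Shiozawa [HS] extended it to locally finite graphs with an adapted path metric and vertex measure bounded below. None of these results identifies the best constant.

For jump-diffusions, Shiozawa [Sh] obtained rates under more restrictive hypotheses, and the criterion of [DHLZ] gives no rate. Asymptotically sharp hitting time bounds are known for discrete-time walks in the graph distance (Virág [V]).

**The nonlinear test.** Non-explosion is equivalent to the weak maximum principle at infinity for $\Delta$. What replaces (1) for the $p$-Laplacian? The known volume condition is
$$\liminf_{r\to\infty} r^{-p}\log V(r)<\infty; \tag{2}$$
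see [PRS, RSV], and [BMPR] for versions with weights and gradient terms. For $p=2$, condition (2) is strictly more restrictive than (1).

### 1.2. New results

Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form without killing on $L^2(X,m)$, as in [FOT]. Let $(Z_t)$ be its Hunt process and $\zeta$ its lifetime. Write $\mathcal E(g)=\int d\Gamma(g)$, where
$$\Gamma(g)(dx)=\Gamma^c(g)(dx)+\int_y (g(x)-g(y))^2J(dx,dy)$$
and $J$ is symmetric. On a manifold $\Gamma(g)=|\nabla g|^2\,\mathrm{vol}$, so the generator is $\Delta$.

Fix a continuous function $\rho\ge0$ in $\mathcal F_{\rm loc}$ such that
$$\Gamma(\rho)\le m\quad\text{and every }B_r=\{\rho<r\}\text{ is relatively compact.}$$
An example is the distance to a point in an intrinsic metric with precompact balls. Put $V(r)=m(B_r)$. Let $N(s)$ be the least constant with
$$J\big(dx,\{y:|\rho(x)-\rho(y)|>s\}\big)\le N(s)\,m(dx).$$
Always $N(s)\le s^{-2}$.

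**Theorem A.** *Let $f:[0,\infty)\to[1,\infty)$ be nondecreasing, with $V\le Ce^f$ and*
$$G(R):=\int_0^R\frac{r\,dr}{f(r)}\to\infty .$$
*Assume that, for some $\delta>0$, one of the following holds:*

* *(J1) $N(s)=O(s^{-2-\delta})$ as $s\to\infty$;*
* *(J2) $f(r)\ge r^\delta$ for large $r$.*

*Then for quasi-every $x$, $\mathbb P_x$-almost surely, $\zeta=\infty$ and*
$$\limsup_{t\to\infty}\frac{G(\rho(Z_t))}{t}\le2 .$$

Condition (J1) holds for diffusions and whenever the jump size is finite. Condition (J2) puts no restriction on the jumps. The constant $2$ cannot be lowered, and the theorem fails if both conditions are dropped (Section 6).

For convex $f$ we obtain the exact speed of the corresponding model manifold.

**Theorem B.** *Let $f\in C^1[0,\infty)$ be convex, with $f'(0)>0$, $V\le Ce^f$ and $H(R):=\int_0^Rdr/f'(r)\to\infty$. Then for quasi-every $x$, $\mathbb P_x$-almost surely, $\zeta=\infty$ and*
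$$\limsup_{t\to\infty}\frac{H(\rho(Z_t))}{t}\le1 .$$

If the process has transition densities, both theorems hold for every $x$. Here are some special cases.

| Hypothesis | Almost sure bound |
|---|---|
| $m(X)<\infty$ and (J1) | $\limsup \rho(Z_t)/\sqrt t\le2$ |
| $V=O(r^D)$ and (J1) | $\limsup\rho(Z_t)/\sqrt{t\log t}\le\sqrt{2D}$ |
| $V=O(e^{cr^\alpha})$, $1\le\alpha<2$ | $\limsup\rho(Z_t)^{2-\alpha}/t\le c\alpha(2-\alpha)$ |
| $V=O(e^{cr^2})$ | $\limsup t^{-1}\log\rho(Z_t)\le2c$ |

In the first row, [HQ] gives $C\sqrt{t\log\log t}$. The constants in the last two rows are attained. The assertion $\zeta=\infty$ is already in [DHLZ]; the rates are new.

For the second problem, write $\Delta_\varphi u=\operatorname{div}\big(\varphi(|\nabla u|)\nabla u/|\nabla u|\big)$.

**Theorem C.** *Let $M$ be a complete connected Riemannian manifold. Let $\varphi,l\ge0$ be continuous on $[0,\infty)$, with $\varphi(0)=0$ and $l>0$ on $(0,\infty)$. Let $h$ be an increasing homeomorphism of $[0,\infty)$ with $\varphi\le h\,l$ on $[0,1]$. Suppose that*
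$$\int_1^\infty h^{-1}\Big(\frac{c\,r}{\log(e+V(r))}\Big)dr=\infty\quad\text{for every }c>0. \tag{3}$$
*Let $u$ be locally Lipschitz and bounded above. If $\Delta_\varphi u\ge\kappa\, l(|\nabla u|)$ weakly on $\{u>\gamma\}$ for some $\kappa>0$ and $\gamma<\sup u$, then $u$ is constant.*

This conclusion is the weak maximum principle at infinity as defined in [BMPR]. For the $p$-Laplacian, $1<p<\infty$, with $l=1$, condition (3) reads
$$\int^\infty\Big(\frac r{\log(e+V(r))}\Big)^{1/(p-1)}dr=\infty. \tag{4}$$
Condition (2) implies (4), but (4) also allows $\log V(r)=r^p(\log r)^{p-1}$. For the mean curvature operator, (3) is exactly (1). No growth condition on $\varphi$ at infinity is needed. The test is sharp (Section 6), and it also holds on graphs (Section 3).

### 1.3. Method

Hua, Keller, Lenz and Schmidt [HKLS] prove Liouville theorems in two steps. They derive a Caccioppoli inequality from intrinsic cut-offs, and then iterate it over scales following Karp [K].

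We keep this scheme, but we *subtract* the cut-off from the solution, as in a De Giorgi truncation, instead of multiplying by it. Lowering the cut-off then gains an exponential factor, while flattening it costs only the volume of a ball. Alternating these two moves produces the logarithm of the volume with no loss in the constant.

## 2. The iteration lemma

In this section $\nu$ is any measure on $X$, the functions $\rho:X\to[0,\infty)$ and $u:X\to[-\infty,0]$ are measurable, and $B_r=\{\rho<r\}$. Fix $L,R>0$ with $\nu(B_R)<\infty$.

A *barrier of slope* $\beta>0$ is a function
$$\psi(t)=b+\beta(t-r)_+\qquad\text{with } r\ge0,\quad b\ge-2L,\quad\psi(R)\ge0 .$$
For a barrier put $w=(u-\psi\circ\rho)_+$. Then $0\le w\le2L$, and $w=0$ off $B_R$. We say that $\mathrm{Cac}(\beta,\Lambda)$ holds if
$$\int w^2d\nu\le2\Lambda\int w\,d\nu\quad\text{for every barrier of slope }\beta .$$

**Lemma 1.** *Let $0\le r_0<\dots<r_q=R$ and $d_k=r_k-r_{k-1}$. Let $\beta_1\ge\dots\ge\beta_q>0$ and $0=F_0\le F_1\le\dots\le F_q$. Suppose that $\mathrm{Cac}(\beta_k,\Lambda_k)$ holds with $\Lambda_k>0$ for each $k$, and that*
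$$\sum_k\beta_kd_k\ge2L,\qquad\sum_k\Lambda_k(F_k-F_{k-1})\le L. \tag{5}$$
*Then*
$$\int_{B_{r_0}}(u+L)_+^2\,d\nu\le4L^2\sum_{k=1}^qe^{-F_k}\nu(B_{r_k}).$$

*Proof.* Put $\delta_k=\Lambda_k(F_k-F_{k-1})$, $b_0=-L$ and $b_k=b_{k-1}-\delta_k+\beta_kd_k$. By (5), $b_{k-1}-\delta_k\ge-2L$ and $b_q\ge0$. With $\beta_{q+1}=0$, define
$$I_k=\int\big(u-b_k-\beta_{k+1}(\rho-r_k)_+\big)_+^2d\nu .$$
Then $I_q=0$ and $I_0\ge\int_{B_{r_0}}(u+L)_+^2d\nu$.

*Lowering.* Fix $k\geq1$. For $b\ge b_{k-1}-\delta_k$, the function $\psi_b(t)=b+\beta_k(t-r_{k-1})_+$ is a barrier, because
$$\psi_b(R)\ge b_k+\beta_k(R-r_k)\ge b_q\ge0 .$$
Let $I(b)=\int(u-\psi_b\circ\rho)_+^2d\nu$. This is a $C^1$ function of $b$, and $\mathrm{Cac}(\beta_k,\Lambda_k)$ says that $I\le-\Lambda_kI'$. Hence
$$I_{k-1}=I(b_{k-1})\le e^{-(F_k-F_{k-1})}I(b_{k-1}-\delta_k).$$

*Flattening.* On $B_{r_k}$ the integrand of $I(b_{k-1}-\delta_k)$ is at most $4L^2$. Off $B_{r_k}$ the barrier equals $b_k+\beta_k(\rho-r_k)$, which is at least $b_k+\beta_{k+1}(\rho-r_k)$. So
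$$I(b_{k-1}-\delta_k)\le4L^2\nu(B_{r_k})+I_k .$$

Together these give $e^{-F_{k-1}}I_{k-1}\le e^{-F_k}I_k+4L^2e^{-F_k}\nu(B_{r_k})$. Sum over $k$. ∎

For jump terms, one observation replaces the chain rule. Suppose that $U:=u(y)-u(x)>0$ and $W:=w(x)-w(y)>0$. Then $w(x)=u(x)-\psi(\rho(x))$ and $w(y)\ge u(y)-\psi(\rho(y))$. Therefore
$$U+W\le\beta|\rho(x)-\rho(y)|. \tag{6}$$

## 3. Quasilinear operators

**Lemma 2.** *Let $h$ be an increasing homeomorphism of $[0,\infty)$ and let $f\ge1$ be nondecreasing. Suppose that $\nu(B_r)\le Ce^{f(r)}$ for all $r$, and that $\int^\infty h^{-1}(cr/f(r))\,dr=\infty$ for all $c>0$. Fix $L,\kappa>0$. If $\mathrm{Cac}(\beta,\beta h(\beta)/\kappa)$ holds for all $R$ and all $\beta\le1$, then $u\le-L$ $\nu$-almost everywhere.*

*Proof.* Replacing $h$ by $h/\kappa$, we may assume $\kappa=1$.

We may also replace $f$ by $\max(f(r),r)$. This changes nothing at infinity unless $f(t_i)\le t_i$ for a sequence $t_i\to\infty$. In that case the new ratio $r/f(r)$ is at least $1/2$ on each $[t_i/2,t_i]$, so the integrals still diverge.

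Put $y_j=h^{-1}\big(2^j/(8f(2^j))\big)$. The hypothesis with $c=1/16$ gives $\sum2^jy_j=\infty$. Fix $r_0=2^{j_0}\ge2L$, and choose $j^*$ with $\sum_{j_0<j\le j^*}2^jy_j\ge8L$.

Let $j_1<\dots<j_q=j^*$ be the indices $j\in(j_0,j^*]$ for which $y_j=\max_{j\le i\le j^*}y_i$. Then $y_{j_k}$ is nonincreasing in $k$, and $y_j\le y_{j_k}$ for $j_{k-1}<j\le j_k$. Put $r_k=2^{j_k}$, so that $d_k\ge r_k/2$. We obtain
$$8L\le2\sum_k r_ky_{j_k}\le4\sum_k d_ky_{j_k}.$$

Choose $\theta\in(0,1]$ so that $\beta_k=\theta y_{j_k}$ satisfies $\sum\beta_kd_k=2L$. Then $\beta_1\le1$, since $d_1\ge r_0\ge2L$. Put $F_k=2f(r_k)$ for $k\ge1$. Then
$$\beta_kh(\beta_k)F_k\le\beta_kr_k/4\le\beta_kd_k/2,$$
so (5) holds. Lemma 1 gives
$$\int_{B_{r_0}}(u+L)_+^2d\nu\le4CL^2\sum_{j>j_0}e^{-2^j}.$$
Let $j_0\to\infty$. ∎

**Proof of Theorem C.** Normalize $\sup u=0$ and put $L=|\gamma|/3$. Let $\rho$ be the distance to the centre of the balls, and put
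$$\nu=\min\big\{l(|\nabla u|),\ \max\nolimits_{[0,1]}l\big\}\,\mathrm{vol}.$$
Take a barrier of slope $\beta\le1$. The function $w^2$ is Lipschitz with compact support in $\{u>\gamma\}$, so it is an admissible test function. Its gradient is $2w(\nabla u-\nabla(\psi\circ\rho))$. Hence
$$\kappa\int w^2d\nu\le2\int w\,\varphi(|\nabla u|)\,(\beta-|\nabla u|)_+\,d\mathrm{vol}\le2\beta h(\beta)\int w\,d\nu .$$
Lemma 2, with $f=\log(e+V)$, gives $\nu(\{u>-L\})=0$. So $\nabla u=0$ almost everywhere on $\{u>-L\}$, and $(u+L)_+$ is constant on $M$. Its supremum is $L$, so $u\equiv0$. ∎

**Theorem C′ (graphs).** *Let $X$ be countable, $m>0$ and $1<p<\infty$. Let $\omega\ge0$ be symmetric with $\sum_y\omega(x,y)<\infty$. Suppose that $\rho\ge0$ has finite sublevel sets, that $\sum_y\omega(x,y)|\rho(x)-\rho(y)|^p\le m(x)$, and that (4) holds. Then no bounded $u$ satisfies*
$$\frac1{m(x)}\sum_y\omega(x,y)|u(y)-u(x)|^{p-2}(u(y)-u(x))\ge\kappa>0$$
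*on a nonempty set $\{u>\gamma\}$.*

*Proof.* Normalize as above. Multiply by the finitely supported function $mw^2$, sum over $x$, and symmetrize. A pair $\{x,y\}$ contributes positively only in the situation of (6), where $U^{p-1}W\le\beta^p|\rho(x)-\rho(y)|^p$. Hence
$$\kappa\sum w^2m\le\frac{\beta^p}2\sum_{x,y}\omega(x,y)|\rho(x)-\rho(y)|^p(w(x)+w(y))\le\beta^p\sum wm .$$
Lemma 2 gives $u\le-L$, which contradicts $\sup u=0$. ∎

## 4. Exit times

We return to the Dirichlet form. We use quasi-continuous versions and the standard Leibniz, chain and Cauchy–Schwarz rules for $\Gamma^c$ [FOT, §3.2]. Put $\tau_R=\inf\{t\geq0:Z_t\notin B_R\}$, so that $\tau_R\le\zeta$.

We first remove the large jumps, a device also used in [GHM]. Let $\mathcal E^s$ be obtained from $\mathcal E$ by restricting $J$ to $\{|\rho(x)-\rho(y)|\le s\}$.

**Lemma 3.** *The form $(\mathcal E^s,\mathcal F)$ is a regular Dirichlet form. Its process satisfies*
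$$\mathbb P_x(\tau_R\le t)\le\mathbb P^s_x(\tau_R\le t)+2tN(s)\quad\text{for almost every }x .$$

*Proof.* The removed measure $J'$ has marginal $n\cdot m$ with $n\le N:=N(s)$. So $0\le\mathcal E(g)-\mathcal E^s(g)\le4N\|g\|_2^2$, which gives the first claim.

Moreover $(\mathcal E-\mathcal E^s)(g,\phi)=2N\langle g,\phi\rangle-\langle Qg,\phi\rangle$, where
$$\langle Qg,\phi\rangle=2\int(N-n)g\phi\,dm+2\iint g(x)\phi(y)\,dJ' .$$
The operator $Q$ is bounded and preserves positivity. The Dyson–Phillips series for the semigroups killed outside $B_R$ therefore gives $\mathbb P_x(\tau_R>t)\ge e^{-2Nt}\,\mathbb P^s_x(\tau_R>t)$. ∎

**For the rest of this section, assume that $|\rho(x)-\rho(y)|\le s$ for $J$-almost every $(x,y)$, where $s>0$.**

Let $\mathcal F_R$ consist of the functions in $\mathcal F$ that vanish quasi-everywhere off $B_R$. It contains every Lipschitz function of $\rho$ that vanishes for $\rho\ge R$. For $\lambda>0$ put
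$$v(x)=\mathbb E_xe^{-\lambda\tau_R},\qquad g=1-v .$$
The function $g$ is $\lambda$ times the resolvent of the killed process applied to $1_{B_R}$. By [FOT, §4.4], $g\in\mathcal F_R$ and
$$\mathcal E(g,\phi)=\lambda\int v\phi\,dm\qquad(\phi\in\mathcal F_R). \tag{7}$$
Also $\mathbb P_x(\tau_R\le t)\le e^{\lambda t}v(x)$.

**Lemma 4 (Caccioppoli inequality).** *For $u=\log v$ and $\nu=v\,m$, the property $\mathrm{Cac}\big(\beta,\beta^2e^{\beta s}/(4\lambda)\big)$ holds for all $\beta,L>0$.*

*Proof.* We may assume $b<0$, since otherwise $w=0$. Both $u_b=\log(v\vee e^b)$ and $\chi=\psi(R)-\psi(\rho\wedge R)$ are bounded elements of $\mathcal F_R$. Since $w=(u_b+\chi-\psi(R))_+$ and $\psi(R)\ge0$, we have $w^2\in\mathcal F_R$.

On $\{w>0\}$ we have $v>e^b$. The chain rule and Cauchy–Schwarz give
$$d\Gamma^c(g,w^2)=2w\big(-v^{-1}d\Gamma^c(g)+d\Gamma^c(g,\chi)\big)\le\tfrac12vw\,d\Gamma^c(\chi)\le\tfrac12\beta^2vw\,d\Gamma^c(\rho).$$

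The jump integrand of $\mathcal E(g,w^2)$ is $(v(y)-v(x))(w(x)^2-w(y)^2)$. Where it is positive, we may assume by symmetry that we are in the situation of (6). Then
$$v(y)-v(x)=v(x)(e^U-1)\le e^{\beta s}v(x)U,\qquad UW\le\tfrac14\beta^2(\rho(x)-\rho(y))^2 .$$
Since $v(x)<v(y)$, the integrand is at most
$$\tfrac14\beta^2e^{\beta s}(\rho(x)-\rho(y))^2\big(v(x)w(x)+v(y)w(y)\big).$$

Now (7), the symmetry of $J$ and $\Gamma(\rho)\le m$ give
$$\lambda\int vw^2dm\le\tfrac12\beta^2e^{\beta s}\int vw\,dm .\qquad∎$$

A *schedule from $r_0$ to $R$ of duration $S$* consists of numbers $r_0<\dots<r_q=R$, $a_1\ge\dots\ge a_q>0$ and $0=F_0<F_1<\dots<F_q$ such that
$$\sum_ka_kd_k\ \ge\ S\ \ge\ \sum_ka_k^2(F_k-F_{k-1}).$$
Its *error* is $\Sigma=\sum_{k\ge1}e^{-F_k}V(r_k)$.

**Lemma 5.** *Given a schedule and $L,t>0$, put $\sigma=2Ls/\sqrt{SF_1}$. Then*
$$\int_{B_{r_0}}\mathbb P_x(\tau_R\le t)\,dm\le\exp\big(e^\sigma Lt/S\big)\,\big(e^{1-L}V(r_0)+4L^2\Sigma\big).$$

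*Proof.* Take $\lambda=e^\sigma L/S$ and $\beta_k=2La_k/S$. From $a_1^2F_1\le S$ we get $\beta_ks\le\sigma$. By Lemma 4 we may take $\Lambda_k=La_k^2/S$, and then (5) holds.

Lemma 1 gives $\int_{B_{r_0}}(\log v+L)_+^2\,v\,dm\le4L^2\Sigma$. To conclude, use $v\le e^{1-L}+(\log v+L)_+^2\,v$. ∎

The next estimate handles scales on which the volume hardly grows. It is linear in the volume of an annulus, which is what removes the $\log\log$ term. The proof uses an exponential weight of Agmon type.

**Lemma 6.** *Let $s\le r<R/3$ and $\alpha>0$, and suppose $\theta:=\alpha^2e^{2\alpha s}/\lambda<1$. Put $A=\{r-s<\rho<R+s\}$. Then*
$$\int_{B_r}v\,dm\le\frac{m(A)}{r\sqrt{(1-\theta)\lambda}\;\big(e^{\alpha(R-3r)}-1\big)} .$$

*Proof.* Put
$$z=e^{-\alpha(R-3r)},\qquad\xi=(e^{-\alpha(\rho-3r)_+}-z)_+,\qquad\eta=1\wedge(2-\rho/r)_+ .$$
Then $\xi,\eta\in\mathcal F_R$. The bound on the jumps gives
$$\Gamma(\xi)\le\theta\lambda(\xi+z)^21_A\,m,\qquad\mathcal E(\eta)\le m(A)/r^2 .$$

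The Leibniz rule for the local part and direct expansion of the jump part give
$$\mathcal E(\xi v)=-\mathcal E(g,\xi^2v)+\int v^2d\Gamma^c(\xi)+\iint v(x)v(y)(\xi(x)-\xi(y))^2dJ .$$
By (7), the right side is at most $-\lambda\int\xi^2v^2dm+\int v^2d\Gamma(\xi)$. Since $\theta(\xi+z)^2-\xi^2\le z^2/(1-\theta)$ and $v\le1$, it follows that
$$\mathcal E(\xi v)\le\lambda z^2m(A)/(1-\theta).$$

On $B_{3r}$ we have $\xi=1-z$. Moreover, $J$-almost every pair with $\eta(x)\ne\eta(y)$ lies in $B_{3r}\times B_{3r}$. Therefore
$$(1-z)\lambda\int v\eta\,dm=(1-z)\mathcal E(g,\eta)=-\mathcal E(\xi v,\eta)\le\mathcal E(\xi v)^{1/2}\mathcal E(\eta)^{1/2}.$$
Insert the two energy bounds. ∎

## 5. Proofs of the escape rates

Multiplying $m$ and $\mathcal E$ by the same constant changes neither the process, nor $N$, nor the condition $\Gamma(\rho)\le m$. So we may assume $V\le e^f$.

Fix $r_0>0$ and $\varepsilon\in(0,1/100)$. Put $T_n=(1+\varepsilon)^n$ and $t_n=(1-11\varepsilon)T_n$. Fix an integer $K$ with $(1+\varepsilon)^{-K}\le\varepsilon^2$. Below, $n$ is large and constants $C$ do not depend on $n$.

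### Proof of Theorem A

Define $R_n$ by $G(R_n)=2T_n$. We will show that
$$\sum_n\int_{B_{r_0}}\mathbb P_x(\tau_{R_n}\le t_n)\,dm<\infty. \tag{8}$$
The function $G(R)/R^2=\int_0^1y\,dy/f(Ry)$ is nonincreasing. Hence
$$R_{n+1}\ge\sqrt{1+\varepsilon}\,R_n,\qquad R_{n-K}\le\varepsilon R_n. \tag{9}$$
Put
$$f_n=f(R_{n-K}),\qquad s_n=\sqrt{T_nf_n}\,/n^2 .$$

**Step 1: large jumps.** Under (J1), $T_nN(s_n)\le Cn^{4+2\delta}T_n^{-\delta/2}$. Under (J2), $T_nN(s_n)\le n^4/f_n\le n^4R_{n-K}^{-\delta}$. Both bounds are summable. By Lemma 3, it suffices to prove $\sum p_n<\infty$, where
$$p_n=\int_{B_{r_0}}\mathbb P^{s_n}_x(\tau_{R_n}\le t_n)\,dm .$$

Call $n$ *slow* if $f_n\le n$ and $f(R_{n+1})\le f(R_{n-K-1})+1$. Otherwise call it *fast*. Within a residue class modulo $K+2$, the $j$-th index violating the second inequality has $f_n\ge j$. Hence $f_n\to\infty$ along the fast indices, and
$$\sum_{n\text{ fast}}e^{-c\min(f_n,n)}<\infty\quad\text{for every }c>0. \tag{10}$$

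**Step 2: fast indices.** We construct a schedule from $r_0$ to $R_n$ with
$$S\ge(1-2\varepsilon)T_n,\qquad F_1\ge f_n,\qquad\Sigma\le Ce^{-\varepsilon f_n}. \tag{11}$$

Consider the step function $F(y)=(1+\varepsilon)\lceil f(y\vee R_{n-K})\rceil$. Choose $r_0<\dots<r_q=R_n$ and $F_1<\dots<F_q$ so that $F=F_k$ on $(r_{k-1},r_k)$.

The numbers $F_k/(1+\varepsilon)$ are distinct integers, each at least $f_n$. Since $V$ is left-continuous, $V(r_k)\le e^{F_k/(1+\varepsilon)}$. So $\Sigma\le\sum_{j\ge f_n}e^{-\varepsilon j}$, and the last two bounds in (11) hold.

The remaining choices are suggested by Hardy's inequality:
$$a_k=\frac12\sum_{j\ge k}\frac{d_j}{F_j},\qquad S=\frac12\sum_{i\le j}\frac{d_id_j}{F_j}.$$
The $a_k$ decrease, $\sum a_kd_k=S$, and
$$\sum_ka_k^2(F_k-F_{k-1})=\frac14\sum_{i,j}\frac{d_id_jF_{i\wedge j}}{F_iF_j}=\frac14\sum_{i,j}\frac{d_id_j}{F_{i\vee j}}\le S .$$
So this is a schedule. Its duration satisfies
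$$2S=\sum_j\frac{d_j(r_j-r_0)}{F_j}\ge\int_{R_{n-K}}^{R_n}\frac{y-r_0}{F(y)}\,dy\ge\frac{1-r_0/R_{n-K}}{(1+\varepsilon)(1+1/f_n)}\cdot2(1-\varepsilon^2)T_n .$$
This proves (11) for large fast $n$.

Apply Lemma 5 to $\mathcal E^{s_n}$ with $L=\min(\varepsilon f_n/2,\,n)$. By (11) we have $\sigma\le4/n$, $e^\sigma t_n/S\le1-\varepsilon$ and $L^2\Sigma\le Ce^{-L}$. Therefore
$$p_n\le C\exp\big(-\varepsilon\min(\varepsilon f_n/2,\,n)\big). \tag{12}$$
By (10), this is summable over the fast indices.

**Step 3: slow indices.** We have
$$2(1-\varepsilon^2)T_n\le G(R_n)-G(R_{n-K})\le R_n^2/(2f_n).$$
With $\lambda=f_n/T_n$, this gives $\sqrt\lambda\,R_n\ge2(1-\varepsilon)f_n$ and $s_n\le R_n/n^2$.

Apply Lemma 6 to $\mathcal E^{s_n}$ with $r=\varepsilon R_n$ and $\alpha=(1-\varepsilon)\sqrt\lambda$. For large slow $n$:

* $\alpha s_n\le f_n/n^2\le1/n$, so $\theta\le1-\varepsilon$;
* $r\ge\max(r_0,s_n)$ and $r\sqrt\lambda\ge\varepsilon$;
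* $\alpha(R_n-3r)\ge2(1-5\varepsilon)f_n\ge1$;
* by (9), $A\subset A_n:=B_{R_{n+1}}\setminus B_{R_{n-K-1}}$.

Since $\lambda t_n=(1-11\varepsilon)f_n$, we obtain
$$p_n\le C\,m(A_n)\,e^{-(1+\varepsilon)f_n}.$$

Group the slow indices by $j=\lfloor f_n\rfloor$. In one group, the nested balls $B_{R_{n+1}}$ all have measure at most $e^{j+2}$. Each point lies in at most $K+2$ of the sets $A_n$. So the group contributes at most $Ce^{-\varepsilon j}$, which is summable in $j$. This proves (8).

**Step 4: conclusion.** By (8) and Borel–Cantelli, for almost every $x\in B_{r_0}$ we have, $\mathbb P_x$-almost surely, $\tau_{R_n}>t_n$ for all large $n$. Then $\zeta=\infty$, and for $t_{n-1}<t\le t_n$,
$$G(\rho(Z_t))\le2T_n\le\frac{2(1+\varepsilon)}{1-11\varepsilon}\,t .$$
Let $\varepsilon\to0$ and $r_0\to\infty$ along sequences. This proves the theorem for almost every $x$.

Let $E$ be the event that the conclusion fails, and put $k(x)=\mathbb P_x(E)$. On $\{t<\zeta\}$ the event $E$ is invariant under the time shift by $t$. So $P_tk(x)=\mathbb P_x(E,\,t<\zeta)$, which increases to $k(x)$ as $t\downarrow0$.

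Thus $k$ is excessive and vanishes almost everywhere. It therefore vanishes quasi-everywhere [FOT, §§4.1–4.2], and everywhere if there are transition densities. ∎

### Proof of Theorem B

Normalize $f(0)=0$ and $V\le e^f$. Define $R_n$ by $H(R_n)=T_n$, and define $f_n$, $s_n$ and $p_n$ as before. With $c=f'(0)$ we have $f'\ge c^2H'$. So $f_n\ge c^2T_{n-K}$, and $T_nN(s_n)\le n^4/f_n$ is summable.

We construct a schedule satisfying (11) for every large $n$. Take $r_1=R_{n-K}$. Choose $r_1<\dots<r_q=R_n$ so that the increments $f(r_k)-f(r_{k-1})$, $k\ge2$, have a common value $\vartheta\in[\frac12,1]$. This is possible because $f(R_n)-f(r_1)\to\infty$. Put
$$F_k=(1+\varepsilon)(f(r_k)-f(r_0)),\qquad a_k=\frac{d_k}{F_k-F_{k-1}},\qquad S=\sum_k\frac{d_k^2}{F_k-F_{k-1}} .$$
By convexity the $a_k$ are nonincreasing, so this is a schedule. For large $n$ we have $F_1\ge f_n$ and $\Sigma\le C\sum_ke^{-\varepsilon f(r_k)}\le Ce^{-\varepsilon f_n}$.

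For $2\le k<q$, convexity gives $f'\ge\vartheta/d_k$ on $[r_k,r_{k+1}]$. Hence
$$H(r_{k+1})-H(r_k)=\int_{r_k}^{r_{k+1}}\frac{f'}{(f')^2}\le\frac{d_k^2}\vartheta .$$
Also $H(r_2)-H(r_1)\le c^{-2}$. Summing gives $(1+\varepsilon)S\ge(1-\varepsilon^2)T_n-c^{-2}$, which completes (11).

So (12) holds for all large $n$, and (8) follows from Lemma 3. Step 4, with $2H$ in place of $G$, finishes the proof. ∎

## 6. Sharpness

**The constants in Theorems A and B.** Let $f$ be smooth and as in Theorem B, with $f''/(f')^2\to0$. For example, take $f=cr^\alpha$ for large $r$, with $1\le\alpha\le2$. Consider a model manifold whose spheres have area $e^{f(r)}$ for large $r$. Then $V\le Ce^f$.

The radial process is transient, and for large radius it satisfies $dr_t=\sqrt2\,dW_t+f'(r_t)\,dt$. By Itô's formula,
$$dH(r_t)=\frac{\sqrt2}{f'(r_t)}\,dW_t+\Big(1-\frac{f''(r_t)}{f'(r_t)^2}\Big)dt .$$
The martingale part is $o(t)$, so $H(r_t)/t\to1$ almost surely. Thus equality holds in Theorem B. If $f=r^2$ for large $r$, then $G\sim2H$, so equality also holds in Theorem A.

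**Conditions (J1) and (J2) cannot both be dropped.** Let $X=\{0,1,2,\dots\}$, $m(k)=2^k$ and $\rho(k)=R_k$, where $R_0=0$, $R_1=1$ and $R_{k+1}\ge2R_k$. Put
$$J(k,k+1)=J(k+1,k)=2^{k-1}R_{k+1}^{-2},$$
with no other jumps. Then $\Gamma(\rho)\le m$, and the jump rate from $k$ to $k+1$ is $R_{k+1}^{-2}$. For $f=\log(e+V)$ we have $G(R_{k+1})\ge R_{k+1}^2/(2k+4)\to\infty$.

Start at $0$ and let $\sigma_k$ be the hitting time of $k$. The increments $\sigma_{k+1}-\sigma_k$ are independent. The chain restricted to $\{0,\dots,k\}$ depends only on $R_1,\dots,R_k$, and it spends an asymptotic fraction $\pi_k\ge1/2$ of its time at $k$. So, as $R_{k+1}\to\infty$, the variable $(\sigma_{k+1}-\sigma_k)/R_{k+1}^2$ converges in law to an exponential variable of rate $\pi_k$.

For $k\ge2$ put $e_k=1/(k\log k)$. Inductively choose $R_{k+1}$ so large that
$$\mathbb P(\sigma_{k+1}-\sigma_k\le e_kR_{k+1}^2)\ge e_k/4,\qquad\mathbb P(\sigma_k>e_kR_{k+1}^2)\le2^{-k}.$$
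By the two Borel–Cantelli lemmas, $\sigma_{k+1}\le2e_kR_{k+1}^2$ infinitely often. Hence $\limsup G(\rho(Z_t))/t=\infty$ almost surely.

**The test (3).** Let $l=1$ and $h=\varphi$ on $[0,1]$. Let $f$ be smooth and convex with $f'(0)>0$, and take a model manifold with $V=e^f$ for large $r$. Suppose the integral in (3) converges for some $c$.

Put $\kappa=\min\{c/4,\,h(1)f'(0)\}$. Let $u$ be radial, constant on a large ball, with $u'=h^{-1}(\kappa/f')\le1$ outside it. There,
$$\Delta_\varphi u=\frac{(V'\varphi(u'))'}{V'}=\frac{(\kappa V)'}{V'}=\kappa .$$
Convexity gives $f'(r)\ge\log(e+V(r))/(4r)$ for large $r$, so $u$ is bounded. The weak maximum principle therefore fails. On these manifolds, (3) is both necessary and sufficient.
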